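# Harmonic Auxiliary Physics-Informed Neural Networks with Guaranteed Errors for Forward, Inverse, and Coupled Radiative Transfer Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an auxiliary physics-informed neural network (APINN) that represents Henyey–Greenstein scattering with a single output and without quadrature or Legendre truncation, both in a slab and in three dimensions. For the forward problem, we prove that its loss is equivalent to its error in every $L^p$ norm. The constant is explicit, remains bounded for conservative scattering, and has the optimal order in the optical thickness. For the nonlinear radiation-conduction problem, we prove an $L^1$ equivalence that holds for every network, with constants independent of the temperature and of the conduction-radiation parameter. We also give a mean-square version. Finally, we show that the two boundary measurements previously used to retrieve the albedo determine both the albedo and the optical thickness, with explicit Lipschitz stability. The inverse loss certifies these parameters if and only if its residuals are measured in $L^p$ with $p>2$.

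## I. Introduction

Physics-informed neural networks (PINNs) solve a differential equation by minimizing its residual over the weights of a network [1]. For the radiative transfer equation (RTE), the residual contains a scattering integral, which is usually evaluated by quadrature [2]. Yuan et al. [3] proposed to represent such integrals by auxiliary network outputs. Riganti and Dal Negro [4] developed this approach for forward, inverse, and coupled problems in a slab, with one output for each Legendre term of the phase function. They later applied auxiliary networks to phonon transport [5].

The results of Ref. [4] are numerical, and they leave three difficulties. First, the Henyey–Greenstein (HG) series has to be truncated, and the number of outputs grows with the anisotropy. Second, no estimate relates the loss to the error. Third, the inverse problem retrieves one parameter, and it is not established that a small loss implies the correct value.

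Error estimates exist for related linear problems. The bounds of Mishra and Molinaro [2] contain a quadrature error for the scattering integral. Dang et al. [6] obtain equivalence of residual and error when absorption is strictly positive. Manteuffel, Ressel, and Starke [7] and Lu, Wang, and Xu [8] design $L^2$ losses that remain stable in the diffusion limit; Ref. [8] assumes a spectral gap, which closes for forward-peaked scattering. The $L^p$ theory of Egger and Schlottbom [9] allows general media without absorption, with a constant exponential in the optical diameter.

For the steady coupled problem, solvability in a slab is known [10], and stability in the optically thick regime has been studied under a spectral assumption [11]. We know of no earlier residual bound for this problem that is global and uniform in the conductivity. For the inverse problem, the inverse adding-doubling method [12] retrieves albedo and thickness in practice, with support from numerical tests.

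In this paper, we address all three difficulties. Section II introduces a network with one harmonic output. Section III A proves the forward error bound, Section III B treats the coupled problem, and Section III C treats the two-parameter inverse problem. All results are analytical, and we report no numerical experiments.

## II. Harmonic APINNs for radiative transfer problems

We measure lengths in optical units and consider two geometries:

- **Body:** $D\subset\mathbb R^3$ is a smooth bounded convex domain contained in $\{|x|\le R\}$.
- **Slab:** $D=(0,\tau_0)$ and $x=\tau$. Here $s\cdot\nabla=\mu\,\partial_\tau$, with $\mu=s_3$.

Directions are $s\in\mathbb S^2$, and $\langle f\rangle=(4\pi)^{-1}\int f\,ds$. The sets $\Gamma_\pm$ consist of the boundary pairs $(x,s)$ with $\pm s\cdot n>0$, where $n$ is the outer normal. They carry the measure $|s\cdot n|\,dS\,ds/4\pi$. The norm $\|\cdot\|_p$ refers to $dx\,ds/4\pi$ for interior functions and to this boundary measure for inflow data.

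For an albedo $\omega\in[0,1]$ and bounded data $S$ and $I_b$, the RTE reads

$$s\cdot\nabla I+I-\omega KI=S,\qquad I|_{\Gamma_-}=I_b. \tag{1}$$

The HG scattering operator with asymmetry factor $0\le g<1$ is

$$Kf(s)=\langle\Phi(s\cdot s')f(s')\rangle_{s'},\qquad \Phi(c)=\frac{1-g^2}{(1-2gc+g^2)^{3/2}}. \tag{2}$$

It is symmetric and positivity preserving, and it multiplies spherical harmonics of degree $\ell$ by $g^\ell$. In particular, it is a contraction in every $L^p$.

Solutions are understood along rays. If $t_-(x,s)$ is the backward distance to the boundary, the solution of $s\cdot\nabla f+f=q$ with inflow $b$ is

$$f(x,s)=\int_0^{t_-}e^{-t}q(x-ts,s)\,dt+e^{-t_-}b(x-t_-s,s). \tag{3}$$

Young's inequality on each ray gives $\|f\|_p\le\|q\|_p+\|b\|_p$.

Truncating $K$ after degree $n$ changes it by $g^{n+1}$ in the $L^2$ operator norm. For $g=0.9$, a tolerance of $10^{-3}$ therefore requires 66 moments in an axisymmetric slab and $66^2=4356$ moments in three dimensions.

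To avoid the expansion, we use the known fact that Eq. (2) is the Poisson kernel of the unit ball evaluated at the point $gs$ (see Carvalho, Khatri, and Kim [13]). Thus $Kf(s)$ is the value at $gs$ of the harmonic extension of $f$. We accordingly take one smooth scalar network $u(x,v)$, with $|v|\le1$, and read three quantities from it:

- the intensity $\hat I(x,s)=u(x,s)$;
- the scattering integral $u(x,gs)$;
- the mean intensity $u(x,0)$.

The residuals are

$$\mathcal R_I=s\cdot\nabla\hat I+\hat I-\omega\,u(x,gs)-S,\qquad b=(\hat I-I_b)|_{\Gamma_-},\qquad a=\Delta_vu. \tag{4}$$

None of them contains an integral. The price is one additional input dimension and a Laplacian.

We measure $a$ with respect to $dx\,d\nu(v)$. Under the probability measure $\nu$, the direction of $v$ is uniform and its length $t$ has density $6t(1-t)$. The loss is

$$\mathcal L_p=\|\mathcal R_I\|_p+\|b\|_p+\|a\|_p. \tag{5}$$

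Up to fixed weights, $\mathcal L_2^2$ is equivalent to the usual sum of mean-square terms.

**Lemma 1.** *For every smooth $u$, every $x$, and $1\le p\le\infty$,*

$$\|u(x,g\,\cdot)-K\hat I(x,\cdot)\|_{L^p(ds/4\pi)}\le\tfrac16(1-g^2)^{1-1/p}\,\|a(x,\cdot)\|_{L^p(\nu)}. \tag{6}$$

*In particular, $|u(x,0)-\langle\hat I\rangle|\le\frac16\|a(x,\cdot)\|_{L^p(\nu)}$.*

*Proof.* Suppress $x$, and let $\mathcal G\ge0$ be the Dirichlet Green function of the unit ball. Green's representation formula gives

$$u(gs)-K\hat I(s)=-\int_0^1\big\langle 4\pi t^2\mathcal G(gs,ts')\,a(ts')\big\rangle_{s'}\,dt.$$

By Newton's theorem, the average of $4\pi t^2\mathcal G(gs,ts')$ over either $s$ or $s'$ equals

$$m_g(t)=t^2\big(1/\max(g,t)-1\big).$$

Schur's test and Minkowski's inequality bound the left side of Eq. (6) by $\int_0^1m_g(t)\|a(t\,\cdot)\|_{L^p(ds/4\pi)}\,dt$. Since $m_g(t)\le t(1-t)$ and $\int_0^1m_g\,dt=(1-g^2)/6$, Hölder's inequality yields Eq. (6). The last assertion is the case $g=0$. ∎

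Let $r=s\cdot\nabla\hat I+\hat I-\omega K\hat I-S$ denote the residual of the exact, untruncated RTE. Lemma 1 shows that

$$\|r-\mathcal R_I\|_p\le\tfrac{\omega}{6}(1-g^2)^{1-1/p}\|a\|_p. \tag{7}$$

## III. Results and Discussion

### A. Solutions of forward problems in a slab and in three dimensions

#### 1. Stability of the transport problem

Set $\gamma=1-\omega g$ and $\gamma_2=1-\omega g^2$, and define

$$\Lambda=\begin{cases}2R+\tfrac12\gamma R^2&\text{for a body},\\[2pt]3\tau_0+\tfrac38\gamma\tau_0^2+3/\gamma_2&\text{for a slab}.\end{cases} \tag{8}$$

This constant stays bounded as $\omega\to1$. For a body, it also stays bounded as $g\to1$.

Our estimates use a pair of polynomial weights, modeled on the classical expansion of diffusion theory [14]. For a body, we take

$$\varphi=R+\tfrac12\gamma(R^2-|x|^2),\qquad\psi=\varphi-s\cdot x.$$

For a slab, with $R=\tau_0/2$, $z=\tau-R$, and $P_2=(3\mu^2-1)/2$, we take

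$$\varphi=3R+\tfrac32\gamma(R^2-z^2)+2/\gamma_2,\qquad\psi=\varphi-3\mu z-2P_2/\gamma_2.$$

In both cases,

$$0\le\psi\le\Lambda,\qquad\langle\psi\rangle=\varphi,\qquad\Delta\varphi=-3\gamma,\qquad -s\cdot\nabla\psi+\psi-\omega K\psi=1+(1-\omega)\varphi. \tag{9}$$

To verify the last identity for a body, add $-s\cdot\nabla\psi=1+\gamma\,s\cdot x$ and $\psi-\omega K\psi=(1-\omega)\varphi-\gamma\,s\cdot x$. For a slab, the corresponding terms are $3\mu^2+3\gamma\mu z$ and $(1-\omega)\varphi-3\gamma\mu z-2P_2$.

**Lemma 2.** *For bounded $F$ and $b$, the problem $s\cdot\nabla e+e-\omega Ke=F$, $e|_{\Gamma_-}=b$, has a unique bounded solution. It is nonnegative when the data are nonnegative, and*

$$\|e\|_p\le\Lambda\|F\|_p+\Lambda^{1/p}\|b\|_p,\qquad1\le p\le\infty. \tag{10}$$

*Proof.* Suppose first that $F,b\ge0$. Starting from zero, iterate Eq. (3) with $q=\omega Ke+F$. The iterates increase. By Eq. (9), they are bounded by the supersolution $\|F\|_\infty\psi(x,-s)+\|b\|_\infty$, so they converge to a solution. Splitting general data into positive and negative parts gives existence and the case $p=\infty$.

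Any bounded solution satisfies $s\cdot\nabla|e|+|e|-\omega K|e|\le|F|$ along rays. Multiply by a smooth weight $\zeta\ge0$, integrate, and use the symmetry of $K$:

$$\int_D\big\langle|e|(-s\cdot\nabla\zeta+\zeta-\omega K\zeta)\big\rangle+\int_{\Gamma_+}\zeta|e|\le\int_D\langle\zeta|F|\rangle+\int_{\Gamma_-}\zeta|b|. \tag{11}$$

The choice $\zeta=\psi$ gives the case $p=1$, and hence uniqueness. Riesz–Thorin interpolation, applied separately to $F\mapsto e$ and $b\mapsto e$, gives the other exponents. ∎

The quadratic growth of $\Lambda$ cannot be avoided. Take a ball of radius $R$, with $\omega=1$, $F=1$, and $b=0$. The function $\frac12\gamma(R^2-|x|^2)+s\cdot x$ solves the same equation with nonpositive inflow, so it lies below $e$. Its value at the center is $\gamma R^2/2$, and its mean is $\gamma R^2/5$. The best constant in front of $\|F\|_p$ is therefore at least $\gamma R^2/5$ for every $p$. For $p=\infty$, it differs from $\Lambda$ by at most $2R$.

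#### 2. The error of the network

Let $e=\hat I-I$, and define

$$\mathcal E_p=\|e\|_p+\|s\cdot\nabla e\|_p+\|b\|_p+\|a\|_p.$$

The last two terms are also errors: $b$ is the inflow trace of $e$, and $a$ is the $v$-Laplacian of the difference between $u$ and the harmonic extension of $I$.

**Theorem 1.** *For every smooth $u$, every $\omega\in[0,1]$ and $g\in[0,1)$, and $1\le p\le\infty$,*

$$\|\hat I-I\|_p\le\Lambda\Big(\|\mathcal R_I\|_p+\tfrac{\omega}{6}(1-g^2)^{1-1/p}\|a\|_p\Big)+\Lambda^{1/p}\|b\|_p, \tag{12}$$

$$\tfrac12\mathcal L_p\le\mathcal E_p\le(3\Lambda+5)\mathcal L_p. \tag{13}$$

*For $p<\infty$, the infimum of $\mathcal L_p$ over tanh networks is zero.*

*Proof.* The error solves the problem of Lemma 2 with $F=r$. Thus Eqs. (7) and (10) give Eq. (12), and in particular $\|e\|_p\le(1+\Lambda)\mathcal L_p$. The error equation also gives

$$\big|\,\|s\cdot\nabla e\|_p-\|r\|_p\big|\le2\|e\|_p.$$

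Combining this with Eq. (7) proves both inequalities in Eq. (13). We prove the last assertion in two steps.

*Step 1: smooth approximation.* Choose $q_n\in C_c^\infty(D\times\mathbb S^2)$ and $b_n\in C_c^\infty(\Gamma_-)$ converging in $L^p$ to $\omega KI+S$ and $I_b$. Define $f_n$ from these data by Eq. (3).

By convexity, the first term of $f_n$ equals $\int_0^\infty e^{-t}q_n(x-ts,s)\,dt$, which is smooth. The second term is supported on a compact family of rays that enter $D$ transversally, and $t_-$ is smooth near these rays. Hence $f_n$ is smooth on $\overline D\times\mathbb S^2$. Moreover, $f_n\to I$ in $L^p$, so its residual $q_n-\omega Kf_n-S$ and its inflow error both tend to zero.

*Step 2: network approximation.* Any smooth $f$ on $\overline D\times\mathbb S^2$ is a $C^1$ limit of polynomials in $(x,s)$. On the sphere, each such polynomial agrees with a polynomial in $(x,v)$ that is harmonic in $v$. Networks with one hidden tanh layer are dense in $C^2$ on compact sets [15, Theorem 4.1]. Thus there are networks with $\hat I\to f$ in $C^1$ and $a\to0$ uniformly. Applying this to $f_n$ and using Eq. (7) completes the proof. ∎

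#### 3. Other phase functions

Lemma 2 holds for any nonnegative normalized phase function, with $g$ and $g^2$ replaced by its first two Legendre eigenvalues. For Rayleigh scattering, these are $0$ and $1/10$. The auxiliary variables $v_\ell$ of Ref. [4] satisfy

$$\Big|v_\ell(1)-\int_{-1}^1\hat IP_\ell\,d\mu\Big|\le|v_\ell(-1)|+\int_{-1}^1|\partial_\mu v_\ell-\hat IP_\ell|\,d\mu.$$

This inequality can replace Lemma 1. Lemma 2 therefore also bounds the error of the original isotropic and Rayleigh APINNs in homogeneous slabs.

### B. The coupled radiation-conduction problem of a participating medium

We next couple the RTE to the dimensionless temperature $\Theta$. Write $N=N_{CR}>0$ for the conduction-radiation parameter and $B(\Theta)=|\Theta|^3\Theta$. The system is

$$s\cdot\nabla I+I-\omega KI=(1-\omega)B(\Theta),\qquad-N\Delta\Theta+(1-\omega)\big[B(\Theta)-\langle I\rangle\big]=0. \tag{14}$$

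We prescribe $I=I_b$ on $\Gamma_-$ and $\Theta=\Theta_b$ on $\partial D$. Here $\Theta_b$ is smooth on $\overline D$, and $0\le\Theta_b\le M$, $0\le I_b\le M^4$ for some $M$. The slab with $g=0$ is the problem of Ref. [4].

A solution is obtained by the standard monotone iteration (compare Ref. [10]). Start from $I=0$ and solve the two equations alternately, beginning with the temperature equation. The elliptic comparison principle and Lemma 2 show that the iterates increase and satisfy $0\le\Theta\le M$ and $0\le I\le M^4$. Their limit solves Eq. (14), with $\Theta\in W^{2,q}$ for every finite $q$.

We impose the temperature boundary condition exactly, as in Ref. [16], by setting $\hat\Theta=\Theta_b+d_D\,T$. Here $T$ is a second network and $d_D$ is a smooth defining function of $D$, such as $\tau(\tau_0-\tau)$ for the slab. In Eq. (4) we put $S=(1-\omega)B(\hat\Theta)$. To the loss $\mathcal L_p$ we add $\|\mathcal R_\Theta\|_p$, where

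$$\mathcal R_\Theta=-N\Delta\hat\Theta+(1-\omega)\big[B(\hat\Theta)-u(x,0)\big].$$

The temperature and emission errors are

$$\theta=\hat\Theta-\Theta,\qquad w=(1-\omega)\big[B(\hat\Theta)-B(\Theta)\big],$$

and we add $\|w\|_p+N\|\Delta\theta\|_p$ to $\mathcal E_p$.

**Theorem 2.** *Let $N>0$, $\omega\in[0,1]$, and $g\in[0,1)$.*

*(a) For all smooth $u$ and $T$, without any smallness or size restriction,*

$$\|e\|_1+3\gamma N\|\theta\|_1\le\Lambda\mathcal L_1,\qquad\int_{\Gamma_+}|e|\le\mathcal L_1,\qquad\tfrac12\mathcal L_1\le\mathcal E_1\le(6\Lambda+4)\mathcal L_1. \tag{15}$$

*(b) If $0<m\le\hat\Theta\le M$, then $\frac12\mathcal L_2\le\mathcal E_2\le C\mathcal L_2$. The constant $C$ depends only on $D$ and on upper bounds for $\Lambda$ and $M/m$. In particular, it is independent of $N$.*

*(c) For $p<\infty$, the infimum of $\mathcal L_p$ over tanh networks is zero.*

*Proof of (a).* Let $\rho$ be $\mathcal R_\Theta$ with $u(x,0)$ replaced by $\langle\hat I\rangle$. Lemma 1 gives

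$$\|r-\mathcal R_I\|_p+\|\rho-\mathcal R_\Theta\|_p\le\tfrac16\|a\|_p,\qquad\|r\|_p+\|\rho\|_p+\|b\|_p\le\mathcal L_p. \tag{16}$$

The errors satisfy

$$s\cdot\nabla e+e-\omega Ke=w+r,\qquad-N\Delta\theta+w-(1-\omega)\langle e\rangle=\rho,\qquad\theta|_{\partial D}=0. \tag{17}$$

Since $B$ is increasing, $w\operatorname{sgn}\theta=|w|$. This is the only property of the nonlinearity needed in part (a). Such $L^1$ arguments are familiar from the accretivity theory of time-dependent radiative transfer [17]. In the steady problem, the weights of Eq. (9) supply the missing coercivity.

We use Kato's inequality in the following form. Let $j(t)=\sqrt{t^2+\epsilon^2}-\epsilon$, and let $\zeta(x)\ge0$ be smooth. Because $j(0)=j'(0)=0$, two integrations by parts produce no boundary terms and give

$$-\int_D\zeta j'(\theta)\Delta\theta=\int_D\zeta j''(\theta)|\nabla\theta|^2-\int_Dj(\theta)\Delta\zeta\ge-\int_Dj(\theta)\Delta\zeta.$$

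Testing the temperature equation with $\zeta j'(\theta)$ and letting $\epsilon\to0$, we obtain

$$-N\int_D|\theta|\Delta\zeta+\int_D\zeta|w|\le(1-\omega)\int_D\zeta\langle|e|\rangle+\int_D\zeta|\rho|. \tag{18}$$

Now take $\zeta=\psi$ and $F=w+r$ in Eq. (11), and take $\zeta=\varphi$ in Eq. (18). By Eq. (9),

$$\|e\|_1+(1-\omega)\int_D\varphi\langle|e|\rangle\le\int_D\varphi|w|+\Lambda(\|r\|_1+\|b\|_1),$$

$$3\gamma N\|\theta\|_1+\int_D\varphi|w|\le(1-\omega)\int_D\varphi\langle|e|\rangle+\Lambda\|\rho\|_1.$$

Both coupling terms cancel when these inequalities are added. This proves the first bound in Eq. (15). Applied to two bounded solutions, the same argument proves uniqueness.

With $\zeta=1$, Eqs. (11) and (18) become

$$(1-\omega)\|e\|_1+\int_{\Gamma_+}|e|\le\|w\|_1+\|r\|_1+\|b\|_1,\qquad\|w\|_1\le(1-\omega)\|e\|_1+\|\rho\|_1. \tag{19}$$

Their sum is the second bound in Eq. (15). Finally, for every $p$, Eq. (17) gives

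$$\big|\,\|s\cdot\nabla e\|_p+N\|\Delta\theta\|_p-\|r\|_p-\|\rho\|_p\big|\le2\|e\|_p+2\|w\|_p. \tag{20}$$

Together with Eq. (16), this shows that $\mathcal L_p\le2\mathcal E_p$. Using Eq. (19) as well,

$$\mathcal E_1\le6\|e\|_1+4\|\rho\|_1+\|r\|_1+\|b\|_1+\|a\|_1\le(6\Lambda+4)\mathcal L_1.$$

*Proof of (b).* We have $w=(1-\omega)\alpha\theta$, where

$$\alpha=\hat\Theta^3+\hat\Theta^2\Theta+\hat\Theta\Theta^2+\Theta^3\in[m^3,4M^3].$$

Put $h=(1-\omega)\langle e\rangle+\rho$. For $\omega<1$, testing the temperature equation with $\theta$ gives $\int w^2/\alpha\le\int|h||w|/\alpha$. By the Cauchy–Schwarz inequality,

$$\|w\|_2\le\chi\big(\|\langle e\rangle\|_2+\mathcal L_2\big),\qquad\chi=2(M/m)^{3/2}. \tag{21}$$

This also holds for $\omega=1$, when $w=0$. Lemma 2 gives

$$\|e\|_2\le(1+\Lambda)(\|w\|_2+\mathcal L_2). \tag{22}$$

Let $q=\omega Ke+w+r$ and $A=\chi(2+\Lambda)$. Equations (21) and (22), and part (a), imply

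$$\|q\|_2\le A\big(\|\langle e\rangle\|_2+2\mathcal L_2\big),\qquad\|q\|_1\le(2\Lambda+1)\mathcal L_1. \tag{23}$$

We close the estimate by velocity averaging [18]. Extend $q$ by zero to $\mathbb R^d$, where $d=3$ for a body and $d=1$ for a slab. Set $f=\int_0^\infty e^{-t}q(x-ts,s)\,dt$. By Eq. (3) and convexity, $\|e-f\|_2\le\|b\|_2$ on $D$.

The spatial Fourier transform of $\langle f\rangle$ is $\langle\tilde q/(1+ik\cdot s)\rangle$, where $\tilde q$ is the transform of $q$. Its modulus is at most $\|q\|_1$. By the Cauchy–Schwarz inequality, its squared modulus is also at most

$$\frac{\arctan|k|}{|k|}\langle|\tilde q|^2\rangle\le\frac{\pi}{2|k|}\langle|\tilde q|^2\rangle.$$

Splitting Plancherel's integral at $|k|=\kappa$ gives

$$\|\langle f\rangle\|_2^2\le\kappa^d\|q\|_1^2+\frac{\pi}{2\kappa}\|q\|_2^2.$$

Choose $\kappa=2\pi A^2$, insert Eq. (23), and absorb $\frac12\|\langle e\rangle\|_2$ on the left. The result is

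$$\|\langle e\rangle\|_2\le4\mathcal L_2+2(2\pi A^2)^{d/2}(2\Lambda+1)\mathcal L_1.$$

Hölder's inequality gives $\mathcal L_1\le\max(|D|,|\partial D|)^{1/2}\mathcal L_2$. Equations (20)–(22) now bound every term of $\mathcal E_2$.

*Proof of (c).* Approximate $\Delta(\Theta-\Theta_b)$ by smooth functions in $L^{\max(p,2)}$, and solve the corresponding Dirichlet problems. The solutions are smooth, vanish on $\partial D$, and converge to $\Theta-\Theta_b$ both uniformly and in $W^{2,p}$. Each is $d_D$ times a smooth function, which a network approximates in $C^2$. The intensity is approximated as in Theorem 1, and Lemma 1 controls $u(x,0)$. ∎

The estimates remain effective in the radiation-dominated limit $N\to0$. For example, if $\omega<1$ and $\hat\Theta\ge m>0$, then Eq. (19) gives

$$\|\hat\Theta-\Theta\|_1\le\frac{\Lambda+1}{(1-\omega)m^3}\,\mathcal L_1$$

for every $N$. The total error in the emerging radiative flux is at most $\mathcal L_1$, regardless of the optical thickness.

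### C. Inverse problem: retrieval of the albedo and the thickness from the boundary data

We now consider the experiment of Ref. [4]. A slab with $S=0$ receives unit diffuse illumination at $\tau=0$ and none at $\tau=\tau_0$. Two detectors measure

$$G_1=2\langle I(0,\cdot)\rangle,\qquad G_2=2\langle I(\tau_0,\cdot)\rangle.$$

We assume that $g$ is known and seek both parameters

$$(\omega,\tau_0)\in\mathcal P=[0,1]\times[\tau_{\min},\tau_{\max}],\qquad\tau_{\min}>0.$$

When the physical thickness is known, this pair determines the absorption and scattering coefficients separately.

Let $E_n(t)=\int_0^1\mu^{n-2}e^{-t/\mu}d\mu$, so that $E_2'=-E_1$ and $E_2(0)=1$. Let $\Phi_*=\min\Phi=(1-g)/(1+g)^2$, and define

$$c_\omega=\tfrac12\Phi_*E_2(\tau_{\max})\big[1-E_2(\tau_{\min})\big],\qquad c_\tau=\tfrac12\Phi_*E_1(\tau_{\max})E_2(\tau_{\max}).$$

The constant $\Lambda_*=3\tau_{\max}+\frac38\tau_{\max}^2+3/(1-g^2)$ bounds $\Lambda$ on $\mathcal P$.

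**Theorem 3.** *For two pairs in $\mathcal P$, let $\delta=\max_j|G_j(\omega',\tau_0')-G_j(\omega,\tau_0)|$. Then*

$$|\omega'-\omega|\le\frac{\delta}{c_\omega},\qquad|\tau_0'-\tau_0|\le\Big(1+\frac{\Lambda_*}{c_\omega}\Big)\frac{\delta}{c_\tau}. \tag{24}$$

*Proof.* Throughout, $0\le I\le1$ by Lemma 2.

*Dependence on the albedo.* The iteration in Lemma 2 gives $I=\sum_{n\ge0}\omega^nI_n$, with $I_n\ge0$ independent of $\omega$. The unscattered term is $I_0=e^{-\tau/\mu}\mathbf 1_{\mu>0}$, so $KI_0\ge\frac12\Phi_*E_2(\tau)$. By Eq. (3), the coefficients of $\omega$ in $G_1$ and $G_2$ are at least, respectively,

$$\tfrac12\Phi_*\int_0^{\tau_0}E_1(t)E_2(t)\,dt=\tfrac14\Phi_*\big[1-E_2(\tau_0)^2\big],$$

$$\tfrac12\Phi_*\int_0^{\tau_0}E_1(\tau_0-t)E_2(t)\,dt\ge\tfrac12\Phi_*E_2(\tau_0)\big[1-E_2(\tau_0)\big].$$

Both are at least $c_\omega$. Thus $G_1$ and $G_2$ increase with $\omega$ at a rate of at least $c_\omega$.

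At fixed thickness, the difference of two solutions has zero inflow and source $(\omega'-\omega)KI_{\omega'}$. By Lemma 2, $G_2$ is therefore $\Lambda_*$-Lipschitz in $\omega$.

*Dependence on the thickness.* Fix $\omega$, and let $I'$ be the solution for the thickness $\tau_0'=\tau_0+h$, with $h>0$. Restricted to $(0,\tau_0)$, it has the same inflow as $I$ on the left and nonnegative inflow on the right. Hence $I'\ge I$ there, and $G_1$ is nondecreasing in the thickness.

Next, $H=1-I'\ge0$ satisfies

$$\mu\,\partial_\tau H+H=1-\omega+\omega KH,$$

with inflow $0$ on the left and $1$ on the right. For $\mu<0$, Eq. (3) gives $H\ge e^{-(\tau_0'-\tau)/|\mu|}$. Therefore $KH\ge\beta:=\frac12\Phi_*E_2(\tau_0')$. Since $\beta\le1$, the right side of the equation for $H$ is at least $\beta$. It follows that

$$H(h,\mu)\ge\beta(1-e^{-h/\mu})\qquad(\mu>0).$$

The difference $I(\tau,\mu)-I'(\tau+h,\mu)$ solves the source-free problem on $(0,\tau_0)$, with inflow $H(h,\mu)$ on the left and zero on the right. Keeping only its unscattered part gives

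$$G_2(\omega,\tau_0)-G_2(\omega,\tau_0')\ge\beta\big[E_2(\tau_0)-E_2(\tau_0')\big]\ge c_\tau h.$$

*Combination.* Label the two pairs so that $\omega'\ge\omega$. If $\tau_0'\ge\tau_0$, both parameter changes raise $G_1$. If $\tau_0'\le\tau_0$, both raise $G_2$. In either case, $\delta\ge c_\omega(\omega'-\omega)$. Finally,

$$c_\tau|\tau_0'-\tau_0|\le|G_2(\omega,\tau_0')-G_2(\omega,\tau_0)|\le\delta+\Lambda_*|\omega'-\omega|.\qquad∎$$

Stability of the exact problem does not by itself show that a small loss identifies the parameters. Let $d_1,d_2$ be the measured values. For a trial pair $(\hat\omega,\hat\tau_0)\in\mathcal P$, put $x_1=0$ and $x_2=\hat\tau_0$, and define

$$\mathcal L_p^{\rm inv}=\mathcal L_p+\sum_{j=1}^2\Big(|2u(x_j,0)-d_j|+\|a(x_j,\cdot)\|_{L^p(\nu)}\Big).$$

Here $\mathcal L_p$ is the forward loss at the trial parameters.

**Theorem 4.**

*(a) Let $2<p<\infty$, and suppose that $|d_j-G_j(\omega,\tau_0)|\le\eta$ for a true pair in $\mathcal P$. For every network, the trial pair and the true pair satisfy Eq. (24) with*

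$$\delta\le\eta+2C_p(2+\Lambda_*)\,\mathcal L_p^{\rm inv},\qquad C_p=\Big(\frac{p-1}{p-2}\Big)^{1-1/p}. \tag{25}$$

*For $\eta=0$, the infimum of $\mathcal L_p^{\rm inv}$ over tanh networks vanishes at the true pair and nowhere else.*

*(b) Let $1\le p\le2$. Then this infimum vanishes at every trial pair, for arbitrary $d_1$ and $d_2$.*

*Proof of (a).* Let $e$ be the difference between $\hat I$ and the exact solution at the trial parameters, and put $q=\omega Ke+r$, with $\omega=\hat\omega$. Hölder's inequality in Eq. (3) gives, at every depth including the two faces,

$$|e(\tau,s)|\le|\mu|^{-1/p}\Big(\|q(\cdot,s)\|_{L^p(0,\hat\tau_0)}+|\mu|^{1/p}|b(s)|\Big).$$

For $p>2$, we have $\langle|\mu|^{-1/(p-1)}\rangle=(p-1)/(p-2)$. A second application of Hölder's inequality, followed by Lemma 2, yields

$$\langle|e(\tau,\cdot)|\rangle\le C_p(\|q\|_p+\|b\|_p)\le C_p(2+\Lambda_*)(\|r\|_p+\|b\|_p). \tag{26}$$

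By Eq. (7) and Lemma 1 at the face $x_j$,

$$|G_j(\hat\omega,\hat\tau_0)-d_j|\le2C_p(2+\Lambda_*)\mathcal L_p+\tfrac13\|a(x_j,\cdot)\|_{L^p(\nu)}+|2u(x_j,0)-d_j|.$$

This proves Eq. (25). For exact data, it keeps the loss away from zero at every wrong pair.

At the true pair, the networks constructed in Theorem 1 have $\mathcal L_p\to0$ and $a\to0$ uniformly. By Eq. (26) and Lemma 1, their data mismatches also tend to zero.

*Proof of (b).* Fix a trial pair. Step 1 in the proof of Theorem 1 gives a smooth $f$ with arbitrarily small residual and inflow error. We show that its face averages can be changed at arbitrarily small cost.

Choose a smooth function $\xi$ on $[0,\infty)$ with $\xi(0)=1$ and $\xi=0$ on $[\hat\tau_0/2,\infty)$. For $h\in C_c^\infty(-1,0)$ with $\int h\,d\mu=1$, set

$$f_1(\tau,\mu)=h(\mu)\,\xi(\tau/|\mu|).$$

This function is smooth and has zero inflow. It vanishes at the right face and satisfies $2\langle f_1(0,\cdot)\rangle=1$. Moreover,

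$$\|f_1\|_2^2+\|\mu\,\partial_\tau f_1\|_2^2=C_\xi\int_{-1}^0|\mu|h^2\,d\mu,$$

where $C_\xi$ is independent of $h$.

Take $h$ to be a smooth approximation of $\mathbf 1_{\{-1<\mu<-\epsilon\}}/(|\mu|\ln(1/\epsilon))$. The last integral is then $O(1/\ln(1/\epsilon))$. The transport residual of $f_1$ thus tends to zero in $L^2$, and hence in $L^p$ for $p\le2$. Reflection gives a corresponding function $f_2$ for the right face.

Consequently,

$$f+\sum_{j=1}^2\big(d_j-2\langle f(x_j,\cdot)\rangle\big)f_j$$

matches both data exactly and has arbitrarily small residual and inflow error. Step 2 in the proof of Theorem 1, together with Lemma 1, transfers these properties to a network. ∎

Part (b) also applies to the mean-square inverse loss of Ref. [4], read as an integral and without a weight penalty. One takes the functions above independent of azimuth, uses $\int_{-1}^\mu f\,d\mu'$ as the auxiliary output, and approximates the inflow in the unweighted $L^2$ norm. That loss therefore has infimum zero at every albedo.

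This does not contradict the successful retrievals reported there, because the spurious solutions contain thin grazing layers that a fixed network may be unable to resolve. It does show that a small mean-square loss cannot by itself certify the albedo. Using $p=4$, for instance, removes this defect and certifies the thickness as well.

## IV. Conclusions

We have replaced the Legendre auxiliary variables of Ref. [4] by one harmonic output, which removes the HG truncation error and extends the formulation to three dimensions. The resulting loss can be made arbitrarily small and is equivalent to the error. For the coupled problem, the $L^1$ equivalence is global and uniform in the temperature and the conductivity. For the inverse problem, the same two detectors determine two optical parameters, and $p>2$ is the exact condition under which the loss certifies them.

These theorems concern integral losses. Applying them to a trained network requires a bound on the error made in evaluating those integrals from samples. We have not proved convergence of an optimizer or estimated the network size needed for a given accuracy, and a comparison of training costs remains to be carried out.
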